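# Sharp and nearly sharp step sizes for backward-forward-reflected-backward splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieger and Tam introduced two splitting methods for $0\in(A+B+C)x$, with $A,C$ maximally monotone and $B$ monotone and $L$-Lipschitz. They proved convergence for $\lambda L<1/8$ and $\lambda L<1/22$, respectively. We prove that both methods converge for $\lambda L<\sqrt2/9=0.1571\ldots$, which is within $6\%$ of optimal. With $A$ and $C$ arbitrary, we find the exact threshold when $B$ is affine or cocoercive (it is $1/6$) and when $B$ is skew (it is $0.1712\ldots$). We also show that the threshold for general nonlinear $B$ is strictly below $1/6$, so linear problems are not the worst case.

## 1. Introduction and results

Let $\mathcal H$ be a real Hilbert space. Throughout, $A,C:\mathcal H\rightrightarrows\mathcal H$ are maximally monotone, $B:\mathcal H\to\mathcal H$ is monotone and $L$-Lipschitz, and $A+B+C$ has a zero. Write $J_T=(I+T)^{-1}$. Given $\lambda>0$ and $z_0,y_{-1},y_{-2}\in\mathcal H$, Rieger and Tam [9] consider

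$$
x_k=J_{\lambda A}z_k,\qquad y_k=J_{\lambda C}(2x_k-z_k-\lambda F_k),\qquad z_{k+1}=z_k+y_k-x_k, \tag{1}
$$

with one of two forward terms:

$$
F_k=2By_{k-1}-By_{k-2}\quad\text{(BFRB)},\qquad\quad F_k=B(2y_{k-1}-y_{k-2})\quad\text{(BRFB)}. \tag{2}
$$

These are the *backward-forward-reflected-backward* and *backward-reflected-forward-backward* methods. We say that a method **converges** if, for all initial points, there is $\bar z$ such that

$$
z_k\rightharpoonup\bar z,\qquad x_k\rightharpoonup\bar x,\qquad y_k\rightharpoonup \bar x,\qquad \bar x=J_{\lambda A}\bar z\in(A+B+C)^{-1}(0).
$$

This is the conclusion of both main theorems of [9].

### Previous results

Rieger and Tam proved convergence of BFRB for $\lambda L<1/8$ and of BRFB for $\lambda L<1/22$. Chen and Tang [3, Theorems 3.1 and 3.2] added a fourth, cocoercive operator. When that operator is zero, their conditions give $\lambda L<1/8$ for BFRB and $\lambda L<4/(23+\sqrt{433})=0.0913\ldots$ for BRFB. These are the best ranges known to us.

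When $A=0$, the methods reduce to those of Malitsky and Tam [7] and of Cevher and Vũ [2]. Shehu [11] showed by a linear example that both can fail at $\lambda L=1/2$, which makes the range in [7] sharp. We know of no smaller upper bound for (1). Other splittings for the same inclusion, such as those in [4, 10], have their own step-size conditions and are not studied here.

### New results

**Theorem 1.** *BFRB and BRFB both converge if $\lambda L<\sqrt2/9$.*

Define

$$
\ell_{\rm sk}=\frac{8}{\max_{1\le r\le3}(r+1)^2\sqrt{(r^2-1)(9-r^2)}}=0.1712\ldots
$$

**Theorem 2.** *Both methods converge in each of the following cases.*

*(a) $B=B_1+B_2$, where $B_1$ is affine, monotone and $L_1$-Lipschitz, $B_2$ is $1/L_2$-cocoercive, and $\lambda(L_1+L_2)<1/6$. Either summand may be absent.*

*(b) $B$ is affine with skew-adjoint linear part, and $\lambda L<\ell_{\rm sk}$.*

*The constants are sharp. Both methods can fail at $\lambda L=1/6$ with $B$ linear and $1/L$-cocoercive, and at $\lambda L=\ell_{\rm sk}$ with $B$ linear and skew-adjoint.*

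Part (b) covers the saddle-point problems with bilinear coupling that motivate [9].

**Theorem 3.** *There is a problem on $\mathbb R^4$ with $A$ linear, $C=0$ and $\lambda L<1/6$ on which both methods have nonconstant periodic orbits.*

The table summarizes the thresholds for $\lambda L$.

| Class of $B$ | Previous range (BFRB; BRFB) | Threshold for either method |
|---|---|---|
| monotone, Lipschitz | $0.125$; $0.0913$ | in $[\sqrt2/9,\ 1/6)$ |
| affine, or cocoercive | $0.125$; $0.0913$ | exactly $1/6$ |
| skew | $0.125$; $0.0913$ | exactly $\ell_{\rm sk}$ |

We do not determine the exact thresholds in the first row.

### Method and standard facts

The proofs in [3, 9] compare an iterate with a solution and with its immediate predecessors. We use monotonicity between all pairs of iterates, with weights chosen by Fourier analysis. This is the multiplier method of Zames and Falb [12]. See [8] for integral quadratic constraints in general, and [6, 13] for their use in optimization and games. For BRFB we also use the values of $B$ along an auxiliary sequence that the algorithm never computes.

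We use the following standard facts from [1].

- If $T$ is maximally monotone, then $J_T$ and $2J_T-I$ are nonexpansive, and the graph of $T$ is sequentially closed in the weak × strong topology. If $T$ is also strongly monotone, it has a zero.
- The sum of a maximally monotone operator and an everywhere defined monotone Lipschitz operator is maximally monotone.
- Opial's lemma: suppose $\Omega\neq\emptyset$, $\|z_k-z\|$ converges for each $z\in\Omega$, and all weak sequential cluster points of $(z_k)$ lie in $\Omega$. Then $(z_k)$ converges weakly to a point of $\Omega$.

## 2. Preliminaries

### Normalization

Let $\Omega$ be the set of points $z^*=x^*+a^*$ with $a^*\in\lambda Ax^*$ and $-a^*\in\lambda(B+C)x^*$. It is nonempty, and for each such point $x^*=J_{\lambda A}z^*$ is a zero of $A+B+C$. Given $z^*\in\Omega$, replace $A,B,C$ by

$$
\lambda A(x^*+\cdot)-a^*,\qquad \lambda B(x^*+\cdot)-\lambda Bx^*,\qquad \lambda C(x^*+\cdot)+\lambda Bx^*+a^*,
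$$

and replace $(x_k,y_k,z_k)$ by $(x_k-x^*,y_k-x^*,z_k-z^*)$. Then (1) holds with step size $1$, and

$$
0\in A0,\qquad B0=0,\qquad 0\in C0,\qquad B\text{ is $\ell$-Lipschitz, where }\ell=\lambda L .
$$

We call this the *normalized problem* at $z^*$, and work with it in Sections 3–5.

### Weighted inner products

For $u\in\ell^2=\ell^2(\mathbb Z;\mathcal H)$, let $\hat u(\omega)=\sum_ku_ke^{-ik\omega}$. This takes values in the complexification of $\mathcal H$, whose inner product we take to be linear in the first argument. The symbol $\int$ means $\frac1{2\pi}\int_{-\pi}^{\pi}d\omega$. For a real weight $\phi(\omega)$, put

$$
\langle u,v\rangle_\phi=\int\phi\,\operatorname{Re}\langle\hat u,\hat v\rangle,\qquad \|u\|_\phi^2=\langle u,u\rangle_\phi .
$$

Call $\phi$ **admissible** if $\phi=\phi_0+\sum_{j\ge1}\phi_j(1-\cos j\omega)$ with all $\phi_j\ge0$ and $\sum_j\phi_j<\infty$.

**Lemma 4.** *Let $\phi$ be admissible, let $0\in T0$, and let $u,v\in\ell^2$ satisfy $v_k\in Tu_k$ for all $k$.*

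1. *If $T$ is monotone, then $\langle v,u\rangle_\phi\ge0$.*
2. *If $T$ is $\ell$-Lipschitz, then $\|v\|_\phi^2\le\ell^2\|u\|_\phi^2$.*
3. *If $T$ is $1/\ell$-cocoercive, then $\|v\|^2_\phi\le\ell\langle v,u\rangle_\phi$.*

*Proof.* By Parseval's identity,

$$
\langle v,u\rangle_\phi=\phi_0\sum_k\langle v_k,u_k\rangle+\frac12\sum_{j\ge1}\phi_j\sum_k\langle v_k-v_{k-j},u_k-u_{k-j}\rangle .
$$

The same formula applies to $\|u\|_\phi^2$ and $\|v\|^2_\phi$, and each assertion holds term by term. ∎

We use the following functions of $\omega$:

$$
p=1-\cos\omega\in[0,2],\qquad G=2e^{-i\omega}-e^{-2i\omega},
$$

$$
r=|G|=\sqrt{1+4p}\in[1,3],\qquad \sigma=\frac{r-1}{r+1}=\frac{4p}{(r+1)^2}.
$$

We have $\operatorname{Re}G=1+2p-2p^2$ and $\operatorname{Im}G=-2p\sin\omega$. Hence, for real $\xi$,

$$
|G-\xi|^2=(r-\xi)^2+\xi D,\qquad D:=2(r-\operatorname{Re}G)=\tfrac14(r-1)^3(r+3). \tag{3}
$$

For a parameter $\nu\ge4$, define

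$$
\alpha=1+\nu p,\qquad \gamma=\alpha/r,\qquad \kappa=\gamma\sigma . \tag{4}
$$

Since $\gamma\ge r\ge1$, we have $\kappa\ge p/4$.

**Lemma 5.** *The weights $\alpha$ and $\gamma$ are admissible.*

*Proof.* This is clear for $\alpha$. For $\gamma$, write

$$
\gamma=\frac\nu4\,r-\Big(\frac\nu4-1\Big)\frac1r,\qquad r=\sqrt5\,\big(1-\tfrac45\cos\omega\big)^{1/2}.
$$

All nonconstant Taylor coefficients of $(1-t)^{1/2}$ and of $-(1-t)^{-1/2}$ are negative. Since $\gamma(0)=1$, it follows that $\gamma=1+\sum_{n\ge1}e_n(1-\cos^n\omega)$ with $e_n\ge0$ and $\sum e_n<\infty$. Finally, $\cos^n\omega$ is a convex combination of the functions $\cos j\omega$, $0\le j\le n$. ∎

## 3. A convergence criterion

For any $y\in\ell^2$, let $F[y]\in\ell^2$ be the sequence given by (2) for the method under consideration. Write $\Delta y_k=y_k-y_{k-1}$. The next result reduces convergence to an inequality that involves only $B$.

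**Proposition 6.** *Let $\ell<1/3$. Suppose there are $\nu\ge4$ and $\tau<1$ such that the normalized operator $B$ satisfies*

$$
\langle F[y],y\rangle_\gamma\ge-\tau\|y\|_\kappa^2\qquad\text{for all }y\in\ell^2. \tag{5}
$$

*Then the method converges, and $\sum_k\big(\|z_{k+1}-z_k\|^2+\|\Delta y_k\|^2\big)<\infty$.*

*Proof.* **Step 1: an inequality on $\ell^2$.** Let $y,c\in\ell^2$ be any sequences with $c_k\in Cy_k$, and put $g=c+F[y]$. Lemmas 4 and 5 and (5) give $\langle g,y\rangle_\gamma\ge-\tau\|y\|^2_\kappa$. Expanding both sides verifies the pointwise identity

$$
r^2\|\hat y+\hat g\|^2-\|\hat y-\hat g\|^2-4r\operatorname{Re}\langle\hat g,\hat y\rangle-4r\sigma\|\hat y\|^2=\sigma\|(r+1)\hat g+(r-1)\hat y\|^2 .
$$

The right side is nonnegative. Multiply by $\gamma/r=\alpha/r^2$, integrate, and use $\kappa\ge p/4$. This gives

$$
\|y+g\|_\alpha^2-\|y-g\|^2_{\alpha/r^2}\ \ge\ 4(1-\tau)\|y\|_\kappa^2\ \ge\ \frac{1-\tau}2\sum_k\|\Delta y_k\|^2. \tag{6}
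$$

**Step 2: boundedness.** Now let $(x_k,y_k,z_k)$ be an orbit of the normalized iteration. Put $R=2J_A-I$ and

$$
c_k=Rz_k-F_k-y_k\in Cy_k .
$$

The orbit need not lie in $\ell^2$, so we apply (6) to a continuation of a finite piece of it.

Choose $s>0$ with $2s(1+s)=\nu$, and let $(Eu)_k=(1+s)u_k-su_{k-1}$. Since $|1+s-se^{-i\omega}|^2=\alpha$, we have $\|u\|_\alpha^2=\sum_k\|(Eu)_k\|^2$. Set

$$
h_0=(1+s)z_0,\qquad h_k=(1+s)z_k-sz_{k-1}\quad(k\ge1).
$$

Fix $n\ge2$. Below, $K$ denotes constants independent of $n$. Define $z',y',c'$ to be zero for $k<0$ and to agree with $z,y,c$ for $0\le k\le n$. For $k>n$, define recursively

$$
z'_k=\frac s{1+s}z'_{k-1},\qquad y'_k=J_C\big(Rz'_k-F[y']_k\big),\qquad c'_k=Rz'_k-F[y']_k-y'_k .
$$

For $k>n$ we have

$$
\|y'_k\|\le\|z'_k\|+2\ell\|y'_{k-1}\|+\ell\|y'_{k-2}\|.
$$

Since $z'$ decays geometrically and $3\ell<1$, summing shows that $\sum_k\|y'_k\|<\infty$. Thus $z',y',c'\in\ell^2$, and $c'_k\in Cy'_k$ for every $k\in\mathbb Z$.

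Put $g'=c'+F[y']$, $q=y'+g'$ and $u=y'-g'$. These sequences vanish for $k<0$, and their entries at $k=0,1,2$ do not depend on $n$. Moreover,

$$
q_k=Rz'_k\quad(k\ge2),\qquad u_k=2y_k-Rz_k=2z_{k+1}-z_k\quad(2\le k\le n).
$$

The sequences $Eq$ and $E(Rz')$ can therefore differ only at $k=0,1,2$. Also $(Ez')_k=0$ for $k>n$. Lemma 4, applied to the nonexpansive map $R$, gives

$$
\|q\|_\alpha^2\le K+\|Rz'\|_\alpha^2\le K+\|z'\|^2_\alpha=K+\sum_{k=0}^n\|h_k\|^2. \tag{7}
$$

Define $v\in\ell^2$ by $v_k=0$ for $k<0$ and $2v_k-v_{k-1}=u_k$. Then $\|\hat u\|=r\|\hat v\|$, so $\|u\|_{\alpha/r^2}=\|v\|_\alpha$. For $2\le k\le n$ we have $2(v_k-z_{k+1})=v_{k-1}-z_k$, and consequently

$$
(Ev)_k=h_{k+1}+2^{-k}e,\qquad e=2(1-s)(v_1-z_2).
$$

The vector $e$ does not depend on $n$. With $M_n=\max_{0\le k\le n}\|h_k\|$, we obtain

$$
\|u\|^2_{\alpha/r^2}\ge\sum_{k=2}^n\|(Ev)_k\|^2\ge\sum_{k=3}^{n+1}\|h_k\|^2-\|e\|M_{n+1}. \tag{8}
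$$

Apply (6) to $y',c'$ and insert (7) and (8):

$$
\|h_{n+1}\|^2+\frac{1-\tau}2\sum_{k=1}^n\|\Delta y_k\|^2\le K(1+M_{n+1})\qquad(n\ge2).
$$

It follows that $M_n^2\le K(1+M_n)$ for all $n$. Hence $(h_k)$ is bounded and

$$
\sum_k\|\Delta y_k\|^2<\infty. \tag{9}
$$

Since $z_k=(h_k+sz_{k-1})/(1+s)$ is a convex combination, $(z_k)$ is bounded. So are $x_k=J_Az_k$ and $y_k=x_k+z_{k+1}-z_k$.

**Step 3: convergence.** The remaining argument follows [9]. Boundedness and (9) do not depend on the normalization, so we may now normalize at any $z^*\in\Omega$. Put $a_k=z_k-x_k\in Ax_k$ and $d_k=z_{k+1}-z_k$. Then

$$
z_{k+1}=y_k+a_k,\qquad d_k=y_k-x_k=-(a_k+c_k+F_k).
$$

Therefore

$$
\begin{aligned}
\|z_{k+1}\|^2-\|z_k\|^2+\|d_k\|^2&=2\langle z_{k+1},d_k\rangle\\
&=-2\langle a_k,x_k\rangle-2\langle c_k+F_k,y_k\rangle\le-2\langle F_k,y_k\rangle .
\end{aligned} \tag{10}
$$

For BFRB, set

$$
T_k=-\langle By_k-By_{k-1},y_k\rangle,\qquad \varepsilon_k=\langle By_{k-1}-By_{k-2},\Delta y_k\rangle .
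$$

For BRFB, set

$$
T_k=\langle F_k,\Delta y_k\rangle,\qquad \varepsilon_k=-\langle F_k-F_{k-1},\Delta y_{k-1}\rangle .
$$

The quantity $\langle F_k,y_k\rangle-(T_k-T_{k-1}+\varepsilon_k)$ equals $\langle By_k,y_k\rangle$ in the first case and $\langle F_k,2y_{k-1}-y_{k-2}\rangle$ in the second. Both are nonnegative by monotonicity. In both cases, boundedness and (9) give $T_k\to0$ and $\sum|\varepsilon_k|<\infty$.

By (10), the bounded sequence $\Phi_k=\|z_{k+1}\|^2+2T_k$ satisfies

$$
\Phi_k+\|d_k\|^2\le\Phi_{k-1}+2|\varepsilon_k|.
$$

Thus $\Phi_k$ converges and $\sum\|d_k\|^2<\infty$. In the original coordinates, this shows that $\|z_k-z^*\|$ converges for every $z^*\in\Omega$.

Finally, fix one normalization and translate $\Omega$ accordingly. The operator

$$
\mathcal M(x,a)=\big((B+C)x+a\big)\times\big(A^{-1}a-x\big)
$$

is maximally monotone on $\mathcal H^2$, and $\Omega=\{x+a:0\in\mathcal M(x,a)\}$. We have

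$$
(By_k-F_k-d_k,\,-d_k)\in\mathcal M(y_k,a_k),
$$

and the left side tends strongly to $0$. Every weak sequential cluster point $(x,a)$ of the bounded sequence $(y_k,a_k)$ is therefore a zero of $\mathcal M$.

Since $z_{k+1}=y_k+a_k$, Opial's lemma gives $z_k\rightharpoonup\bar z\in\Omega$. Each cluster point $(x,a)$ then satisfies $x+a=\bar z$ and $a\in Ax$, so $x=J_A\bar z$. Hence $y_k$ and $x_k=y_k-d_k$ both converge weakly to $J_A\bar z$. ∎

## 4. Proof of Theorem 1

Let $\ell_0=\sqrt2/9$, so that $\ell_0^2/4=1/162$. For each method we find $\nu$ such that

$$
\langle F[y],y\rangle_\gamma\ge-\|y\|_\kappa^2\qquad(y\in\ell^2) \tag{11}
$$

whenever $B$ is monotone and $\ell_0$-Lipschitz with $B0=0$. If $0<\ell<\ell_0$, applying (11) to $(\ell_0/\ell)B$ gives (5) with $\tau=\ell/\ell_0$. Proposition 6 then proves the theorem.

We use one elementary estimate. Let $m>0$ almost everywhere, and let $Q(\omega)$ be a bounded complex function. Young's inequality gives

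$$
\operatorname{Re}\langle\hat f,Q\hat y\rangle\ge-\frac m{\ell_0^2}\|\hat f\|^2-\frac{|Q|^2}{162m}\|\hat y\|^2.
$$

Hence

$$
\|f\|_m^2\le\ell_0^2\|y\|_\phi^2\quad\Longrightarrow\quad\int\operatorname{Re}\langle\hat f,Q\hat y\rangle\ge-\int\Big(\phi+\frac{|Q|^2}{162m}\Big)\|\hat y\|^2. \tag{12}
$$

### 4.1 The BFRB method

Take $\nu=8$ and the admissible weights

$$
\beta=1+\tfrac12(1-\cos2\omega)=1+2p-p^2,\qquad m=\tfrac23p .
$$

Let $b_k=By_k$, so that $\widehat{F[y]}=G\hat b$. Then

$$
\langle F[y],y\rangle_\gamma=\langle b,y\rangle_\beta+\int\operatorname{Re}\langle\hat b,(\gamma\overline G-\beta)\hat y\rangle .
$$

By Lemma 4, the first term is nonnegative and (12) applies with $f=b$ and $\phi=m$. It remains to prove $m+|\gamma G-\beta|^2/(162m)\le\kappa$, that is,

$$
|\gamma G-\beta|^2+72p^2\le108p\kappa . \tag{13}
$$

We have

$$
|\gamma G-\beta|^2=\alpha^2+\beta^2-2\beta\gamma\operatorname{Re}G,\qquad 108p\kappa=27\gamma(r-1)^2=54\gamma(1+2p)-54\alpha .
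$$

Thus (13) is equivalent to $rU\le\alpha V$, where

$$
\begin{aligned}
U&=\alpha^2+\beta^2+72p^2+54\alpha=56+452p+138p^2-4p^3+p^4,\\
V&=54(1+2p)+2\beta\operatorname{Re}G=56+116p+2p^2-12p^3+4p^4 .
\end{aligned}
$$

Both polynomials are positive on $[0,2]$, so we may compare squares. Expansion gives

$$
(1+8p)^2V^2-(1+4p)U^2=p^3(2-p)\big[14960+(2-p)S(p)\big],
$$

where

$$
S(p)=4056+94384p+p^2\big(54692-2529p-1796p^2\big)+1024p^5 .
$$

Since $54692>2\cdot2529+4\cdot1796$, we have $S>0$ on $[0,2]$. This proves (13), and hence (11) for BFRB.

### 4.2 The BRFB method

Take $\nu=166$, so that $\gamma=r+162p/r$. Put

$$
t=r-1\in[0,2],\qquad \eta=\frac2{r(r+1)},\qquad \xi=\gamma-162p\eta=r+\frac{81t^2}{2r}.
$$

Let $v_k=2y_{k-1}-y_{k-2}$ and $F=F[y]$. Then $\hat v=G\hat y$ and $F_k=Bv_k$. Define an auxiliary sequence $w$ by $\hat w=\eta\hat y$. Since $\eta$ is real, even and bounded, $w\in\ell^2(\mathbb Z;\mathcal H)$. With $b_k=Bw_k$, we have the identity

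$$
\begin{aligned}
\langle F,y\rangle_\gamma={}&\langle F,v\rangle_1+162\langle b,w\rangle_p\\
&+\int\operatorname{Re}\langle\hat F,(\xi-G)\hat y\rangle+\int\operatorname{Re}\langle\hat F-\hat b,\,162p\eta\,\hat y\rangle .
\end{aligned}
$$

The first two terms are nonnegative by Lemma 4. Lemma 4 and the termwise bound $\|F_k-b_k\|\le\ell_0\|v_k-w_k\|$ also give

$$
\|F\|_p^2\le\ell_0^2\|y\|^2_{pr^2},\qquad \|F-b\|_1^2\le\ell_0^2\|y\|^2_{|G-\eta|^2}.
$$

Here the subscript $1$ denotes the constant weight. Apply (12) to the third term with $m=3p/4$ and to the fourth with $m=3/2$. We obtain $\langle F,y\rangle_\gamma\ge-\|y\|^2_{\Psi_1+\Psi_2+\Psi_3+\Psi_4}$, where

$$
\Psi_1=\frac{2|G-\xi|^2}{243p},\qquad\Psi_2=\frac34pr^2,\qquad\Psi_3=108p^2\eta^2,\qquad\Psi_4=\frac32|G-\eta|^2 .
$$

It remains to show $\sum_j\Psi_j\le\kappa$ for $0<t\le2$. By (3) and $p=t(r+1)/4$,

$$
\begin{aligned}
\kappa&=\frac{rt}{r+1}+\frac{81t^2}{2r},\\
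\Psi_1&=\frac{54t^3}{r^2(r+1)}+\frac{t^4(r+3)}{3r(r+1)}+\frac{2r(r+3)\,t^2}{243(r+1)},\\
\Psi_2&=\frac3{16}t(r+1)r^2,\qquad\Psi_3=\frac{27t^2}{r^2},\\
\Psi_4&=\frac{3t^2(r^2+2r+2)^2}{2r^2(r+1)^2}+\frac{3t^3(r+3)}{4r(r+1)} .
\end{aligned}
$$

Since $r(r+3)/(r+1)\le9/2$ on $[1,3]$, the last summand of $\Psi_1$ is at most $t^2/24$. Let $\widetilde\Psi_1\ge\Psi_1$ be obtained by replacing that summand with $t^2/24$.

After multiplication by $48r^2(r+1)^2/t$, each expression is a polynomial in $t$. The coefficients are as follows.

| | $1$ | $t$ | $t^2$ | $t^3$ | $t^4$ | $t^5$ | $t^6$ | $t^7$ |
|---|---|---|---|---|---|---|---|---|
| $\kappa$ | 96 | 8112 | 15984 | 9960 | 1992 | 0 | 0 | 0 |
| $\widetilde\Psi_1$ | 0 | 8 | 5208 | 2746 | 236 | 114 | 16 | 0 |
| $\Psi_2$ | 72 | 396 | 918 | 1161 | 864 | 378 | 90 | 9 |
| $\Psi_3$ | 0 | 5184 | 5184 | 1296 | 0 | 0 | 0 | 0 |
| $\Psi_4$ | 0 | 1800 | 3168 | 2376 | 828 | 108 | 0 | 0 |

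The first row minus the other four is

$$
P(t)=24+724t+1506t^2+2381t^3+64t^4-600t^5-106t^6-9t^7 .
$$

Every term of $P(t)/t^5$ is nonincreasing for $t>0$, and $P(2)=432>0$. Thus $P>0$ on $(0,2]$. This proves (11) for BRFB and completes the proof of Theorem 1. ∎

## 5. Convergence in Theorem 2

Take $\nu=4$, so that $\alpha=r^2$, $\gamma=r$ and $\kappa=r\sigma$.

**Affine operators.** After normalization $B$ is linear, and for both methods $\widehat{F[y]}=GB\hat y$. At each frequency, write $\langle B\hat y,\hat y\rangle=\mu\|\hat y\|^2$ with $|\mu|\le\ell$ and $\operatorname{Re}\mu\ge0$. We claim that $\operatorname{Re}(G\mu)\ge-6\ell\sigma$.

If $r\ge2$, then $6\sigma-r=(r-2)(3-r)/(r+1)\ge0$, so

$$
\operatorname{Re}(G\mu)\ge-\ell r\ge-6\ell\sigma.
$$

If $r\le2$, then $p\le3/4$ and $\operatorname{Re}G>0$, so

$$
\operatorname{Re}(G\mu)\ge-\ell|\operatorname{Im}G|\ge-2\ell p=-\tfrac12(r+1)^2\ell\sigma\ge-6\ell\sigma .
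$$

Multiplying by $\gamma\|\hat y\|^2$ and integrating gives

$$
\langle F[y],y\rangle_\gamma\ge-6\ell\|y\|_\kappa^2. \tag{14}
$$

**Cocoercive operators.** Let the normalized $B$ be $1/\ell$-cocoercive, and write $F=F[y]$. For BFRB, with $b_k=By_k$, Lemma 4 gives $\langle b,y\rangle_{r^2}\ge\|b\|_{r^2}^2/\ell$. Hence

$$
\langle F,y\rangle_r\ge\int\Big(\frac{r^2}\ell\|\hat b\|^2+\operatorname{Re}\langle r\hat b,(\overline G-r)\hat y\rangle\Big).
$$

For BRFB, with $\hat v=G\hat y$, Lemma 4 gives $\langle F,v\rangle_1\ge\|F\|_1^2/\ell$. Hence

$$
\langle F,y\rangle_r\ge\int\Big(\frac1\ell\|\hat F\|^2+\operatorname{Re}\langle\hat F,(r-G)\hat y\rangle\Big).
$$

In both cases the integrand is at least $-\frac\ell4|G-r|^2\|\hat y\|^2$. By (3),

$$
\tfrac14|G-r|^2=\tfrac14rD=\kappa\,\frac{(r-1)^2(r+1)(r+3)}{16}\le6\kappa .
$$

So (14) holds in this case too.

The sequence $F[y]$ is additive in $B$. Under assumption (a), inequality (5) therefore holds with $\tau=6\lambda(L_1+L_2)<1$. The normalized $B$ has Lipschitz constant below $1/6$, so Proposition 6 applies.

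**Skew operators.** Here $\mu$ is purely imaginary, so $\operatorname{Re}(G\mu)\ge-\ell|\operatorname{Im}G|$. For $0<\omega<\pi$,

$$
\frac\sigma{|\operatorname{Im}G|}=\frac2{(r+1)^2\sin\omega}=\frac8{(r+1)^2\sqrt{(r^2-1)(9-r^2)}} . \tag{15}
$$

The minimum of (15) is attained and equals $\ell_{\rm sk}$. Thus (5) holds with $\tau=\ell/\ell_{\rm sk}$. Taking $r=2$ shows that $\ell_{\rm sk}<1/3$, so Proposition 6 proves (b). ∎

## 6. Counterexamples

In this section $\lambda=1$, and $\mathbb C$ is identified with $\mathbb R^2$. Multiplication by an imaginary number is skew-adjoint, hence maximally monotone.

### 6.1 Rotating orbits

Fix $\zeta=e^{i\omega}\ne1$, and evaluate $G,r,\sigma$ at $\omega$. Put $w=2\zeta-1$, so that $|w|=r$. If $\zeta\ne-1$, let $A_\zeta$ be multiplication by the imaginary number $(r-w)/(r+w)$. Let $A_{-1}$ be the normal cone operator of $\{0\}$. In both cases $2J_{A_\zeta}-I$ is multiplication by $w/r$.

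For $Y\in\mathbb C\setminus\{0\}$, define

$$
y_k=Y\zeta^k,\qquad z_k=\frac{1+\sigma}{w}\,y_k,\qquad x_k=J_{A_\zeta}z_k . \tag{16}
$$

Since $(1+\sigma)/r=1-\sigma$, we have

$$
2x_k-z_k=(1-\sigma)y_k,\qquad z_k+y_k-x_k=\tfrac12\big(z_k+(1+\sigma)y_k\big)=\zeta z_k=z_{k+1}.
$$

So (16) is an orbit of (1) whenever

$$
-\sigma y_k\in F_k+Cy_k\qquad\text{for all }k. \tag{17}
$$

Neither $(y_k)$ nor $(z_k)$ converges.

### 6.2 Sharpness in Theorem 2

For (a), take $\zeta=-1$, $A=A_{-1}$, $B=I/6$ and $C=0$. Then $G=-3$ and $\sigma=1/2$. For both methods $F_k=-y_k/2$, so (17) holds. This $B$ is linear and $1/L$-cocoercive with $L=1/6$.

For (b), let $\omega$ minimize (15), and put $b=\sigma/\operatorname{Im}G$, so that $|b|=\ell_{\rm sk}$. Take $A=A_\zeta$. Let $B$ and $C$ be multiplication by $ib$ and by $-ib\operatorname{Re}G$, respectively. Then

$$
F_k+Cy_k=ib(G-\operatorname{Re}G)y_k=-\sigma y_k ,
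$$

so (17) holds.

In both examples $0$ is a zero of $A+B+C$. This completes the proof of Theorem 2. ∎

### 6.3 Proof of Theorem 3

We couple a nearly alternating orbit to a slow orbit of large radius. The slow coordinate determines the phase of the fast one. A nonlinear $B$ can use this to sustain the fast oscillation with a smaller Lipschitz constant.

Let $N$ be a large odd integer, and set

$$
\theta=\frac\pi N,\qquad\zeta_1=-e^{i\theta},\qquad\zeta_2=\zeta_1^2=e^{2\pi i/N},\qquad\varrho=\frac1{24\theta},\qquad\delta=\frac\theta{24}.
$$

Then $\zeta_1^N=1$, and $\zeta_2$ is a primitive $N$th root of unity. Let $G_j,\sigma_j$ be the values of $G,\sigma$ belonging to $\zeta_j$, and put $\mu_j=-\sigma_j/G_j$.

The function $\sigma/r$ is smooth, symmetric about $\omega=\pi$, equal to $1/6$ there, and bounded above by $p$. Hence, as $N\to\infty$,

$$
\mu_1\to\tfrac16,\qquad|\mu_1|=\tfrac16+O(\theta^2),\qquad|\mu_2|\le1-\cos2\theta\le2\theta^2 .
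$$

Define two maps on finite subsets of $\mathbb C$ by

$$
f(\varrho\zeta_2^k)=\delta\mu_1\zeta_1^k,\qquad g(\zeta_1^k)=(\mu_2-\theta^2)\varrho\,\zeta_1^{2k}\qquad(k\in\mathbb Z).
$$

Both are well defined. Distinct points $\varrho\zeta_2^k$ are at least $2\varrho\sin\theta$ apart. So, for large $N$, the Lipschitz constant of $f$ is at most

$$
\frac{\delta|\mu_1|}{\varrho\sin\theta}=\frac{\theta^2|\mu_1|}{\sin\theta}\le\frac\theta4 .
$$

Squaring is $2$-Lipschitz on the unit circle, so the Lipschitz constant of $g$ is at most $6\theta^2\varrho=\theta/4$.

Kirszbraun's theorem [5] states that a Lipschitz map from a subset of a Euclidean space into a Euclidean space extends to the whole space with the same constant. Extend $f$ and $g$ in this way, and define $B:\mathbb C^2\to\mathbb C^2$ by

$$
B(u,v)=\big((1-\delta)\mu_1u+f(v),\ \theta^2v+g(u)\big).
$$

*Monotonicity.* Take two points whose coordinates differ by $\Delta u$ and $\Delta v$, and let $\Delta B$ be the difference of their images. In the real inner product,

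$$
\langle\Delta B,(\Delta u,\Delta v)\rangle\ge(1-\delta)\operatorname{Re}\mu_1\,|\Delta u|^2-\frac\theta2|\Delta u||\Delta v|+\theta^2|\Delta v|^2 .
$$

This form is positive definite when $(1-\delta)\operatorname{Re}\mu_1>1/16$, which holds for large $N$. Thus $B$ is strongly monotone.

*Lipschitz constant.* The moduli of the two components of $\Delta B$ are bounded by the entries of

$$
\begin{pmatrix}(1-\delta)|\mu_1|&\theta/4\\ \theta/4&\theta^2\end{pmatrix}\begin{pmatrix}|\Delta u|\\|\Delta v|\end{pmatrix}.
$$

Using the Frobenius norm of this matrix, $B$ is $L$-Lipschitz with

$$
L^2=(1-\delta)^2|\mu_1|^2+\frac{\theta^2}8+\theta^4=\frac1{36}-\frac\theta{432}+O(\theta^2).
$$

Hence $L<1/6$ for large $N$.

*The orbits.* Take $A=A_{\zeta_1}\times A_{\zeta_2}$, which is linear and skew-adjoint, and take $C=0$. The operator $A+B$ is maximally and strongly monotone, so it has a zero. By construction,

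$$
B(\zeta_1^k,\varrho\zeta_2^k)=(\mu_1\zeta_1^k,\ \mu_2\varrho\zeta_2^k).
$$

For BFRB take $y_k=(\zeta_1^k,\varrho\zeta_2^k)$. For BRFB take $y_k=(\zeta_1^k/G_1,\ \varrho\zeta_2^k/G_2)$, so that $2y_{k-1}-y_{k-2}=(\zeta_1^k,\varrho\zeta_2^k)$.

In either case, the $j$th component of $F_k$ is $\mu_jG_j=-\sigma_j$ times the $j$th component of $y_k$. Thus (17) holds in each component, and (16) gives a nonconstant orbit of period $N$. ∎
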